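\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{H_{n-1}}
\newcommand{\IG}{\Im_1^{n-1}}
\newcommand{\fr}{\mathit{fr}}
\newcommand{\cl}{\mathit{cl}\,}
\newcommand{\ud}{\overline{d}}
\newcommand{\ld}{\underline{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }

\begin{document}

\title{STRONG BOUNDARIES AND VARIATION OF SETS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\delta$-strong boundary of a set $A\subset\R^n$ consists of the points where $A$ and its complement both have lower density at least $\delta$. Chleb\'\i k asked whether it represents the perimeter of an arbitrary set. We prove that the perimeter equals its Hausdorff measure for $\delta\le 2^{-6n-2}$; the previous constant, due to Lahti, is $2^{-(26+o(1))n^2}$. No constant independent of $n$ exists, as the formula fails for $\delta>2\log n/\sqrt n$. For the projection and integralgeometric measures the answer is negative for every $\delta$: a typical set has infinite variation in every direction, yet every projection of its strong boundary is null.
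\end{abstract}

\keywords{perimeter of sets, strong boundary, lower density, integralgeometric measure}
\subjclass{Primary: 28A75, 49Q15; Secondary: 26B30, 28A78}
\maketitle

\section{INTRODUCTION}

By the theorems of De Giorgi and Federer, the perimeter of a set $A\subset\R^n$ is the $(n-1)$-dimensional Hausdorff measure $\Hm$ of its essential boundary. One would like to know how far this boundary can be reduced when nothing is assumed about $A$. Chleb\'\i k \cite[4.5, 4.9]{C} proved that, for every set $A$, open set $\Omega$ and direction $\tau$,
\begin{equation}\label{chl}
P_{\Omega,\tau}(A)=\mu_\tau(\Omega\cap\fr_{pr}A),\qquad P_\Omega(A)=\IG(\Omega\cap\fr_{pr}A).
\end{equation}
Here $P_{\Omega,\tau}$ is the directional variation, $\mu_\tau$ the projection measure and $\IG$ the integralgeometric measure. The preponderant boundary $\fr_{pr}A$ is the set where $A$ and $A^c$ have \emph{upper} density at least $\frac12$. In \cite[4.11]{C} he asked whether one can use instead the strong boundaries $\fr_sA$ and $\fr_{s,\delta}A$, where both \emph{lower} densities are positive, or at least $\delta$.

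For the Hausdorff measure, Lahti \cite{L} gave a positive answer, valid also in metric spaces. In $\R^n$ it holds for
$$\delta\le n^{13n/2}\,2^{-26n^2-64n-15}\,\omega_n^{-13},$$
where $\omega_n$ is the volume of the unit ball. This leaves open the range of $\delta$, and the question for the measures in \eqref{chl}.

Our first result (Theorem 4.4) is that
\begin{equation}\label{main}
P_\Omega(A)=\Hm(\Omega\cap\fr_{s,\delta}A)\quad\text{for all $A$ and $\Omega$}
\end{equation}
whenever $\delta\le2^{-6n-2}$. In the plane this replaces a constant below $2^{-255}$ by $2^{-14}$. One might hope for an absolute constant, but there is none. If $\delta_n$ is the supremum of the $\delta$ for which \eqref{main} holds, then (Corollary 5.7)
$$2^{-6n-2}\le\delta_n\le\min\Big\{\frac13,\ \frac{2\log n}{\sqrt n}\Big\}.$$
We do not determine the order of $\delta_n$ between these bounds.

For the measures in \eqref{chl} we settle the question in every dimension $n\ge2$ and for every $\delta$ (Theorem 5.6). A typical set, in the sense of Baire category, has infinite variation in every direction in every open set, while \emph{every} projection of $\fr_sA$ onto a hyperplane is null. So both formulas in \eqref{chl} fail for all the strong boundaries, and here the Hausdorff and integralgeometric measures give opposite answers. We also show that $\fr_sA\cap\fr_{pr}A$ can be empty for a set of infinite perimeter (Example 5.9). Hence no finest boundary representing the perimeter exists.

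On the line, the existence of points of $\fr_{s,\delta}A$ was studied by Kolyada \cite{Ko}, Szenes \cite{S}, and Cs\"ornyei, Grahl and O'Neil \cite{CGO}; Kurka \cite{Ku} found the threshold $0.2684\ldots$. That \eqref{main} fails for $\delta=\frac12$ can be seen from the sets in \cite{ACC}, whose density is everywhere $0$, $1$ or undefined.

The plan of Section 4 is Lahti's: remove a neighbourhood of the strong boundary by solving a least perimeter problem, and look for a strong boundary point in what remains. We carry it out with intrinsic balls, the sharp isoperimetric inequality and a chain of averaging operators. The patterns of Section 5 are higher-dimensional relatives of the configurations of \cite{S}, and the bound $\frac13$ uses evenly spread small pieces as in that paper. Lemma 5.5 adapts the Venetian blind construction, which goes back to Besicovitch (see \cite{Fa}).

\section{NOTATION AND TERMINOLOGY}

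We assume $n\ge2$. We write $|E|$ for Lebesgue outer measure, $\cl E$ and $\fr\,E$ for the closure and topological boundary, $B(x,r)$ for a closed ball, and $x\circ y$ for the inner product. For $\tau\in S^{n-1}$, $p_\tau$ is the orthogonal projection onto $\tau^\perp$. Logarithms are natural.

\head{2.1 Densities and boundaries.}
Put $\theta_A(x,r)=|A\cap B(x,r)|/|B(x,r)|$. Its upper and lower limits as $r\to0$ are $\ud(x,A)$ and $\ld(x,A)$. For $0<\delta\le\frac12$ let
\begin{align*}
\fr_eA&=\{x:\ud(x,A)>0,\ \ud(x,A^c)>0\},\\
\fr_{pr}A&=\{x:\ud(x,A)\ge\tfrac12,\ \ud(x,A^c)\ge\tfrac12\},\\
\fr_{s,\delta}A&=\{x:\ld(x,A)\ge\delta,\ \ld(x,A^c)\ge\delta\},
\end{align*}
and let $\fr_sA$ be the union of all $\fr_{s,\delta}A$. For measurable $A$ and $t>0$ we also use the closed set
$$K_{\delta,t}(A)=\{x:\delta\le\theta_A(x,r)\le1-\delta\ \text{ for all } r\in\,]0,t]\}.$$
It is contained in $\fr_{s,\delta}A$. Conversely, $\fr_{s,\delta}A\subset\bigcup_jK_{\delta',1/j}(A)$ if $\delta'<\delta$.

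\head{2.2 Variations and measures.}
For open $\Omega$, the total variations in $\Omega$ of $D\chi^A$ and $\partial_\tau\chi^A$ are denoted by $P_\Omega(A)$ and $P_{\Omega,\tau}(A)$. They are taken to be infinite if the distribution is not a finite measure, or if $A\cap\Omega$ is not measurable. We write $P=P_{\R^n}$. For a Borel set $E$,
$$\mu_\tau(E)=\int_{\tau^\perp}\#\big(E\cap p_\tau^{-1}(z)\big)\,d\Hm(z),$$
and $\IG(E)$ is $(2\omega_{n-1})^{-1}$ times the integral of $\mu_\tau(E)$ over $S^{n-1}$.

\head{2.3 Typical sets.}
Let $\mathcal M$ be the complete metric space of measurable sets of finite measure, modulo null sets, with distance $|A\triangle A'|$. A property holds for a \emph{typical} set if it holds on a dense $G_\delta$ subset of $\mathcal M$.

\section{AUXILIARY RESULTS}

\noindent{\bf 3.1 Theorem (De Giorgi, Federer).}
If $A$ is measurable and $\Omega$ is open, then $P_\Omega(A)=\Hm(\Omega\cap\fr_eA)$. If this number is finite, then $A$ has density $\frac12$ at $\Hm$ almost every point of $\Omega\cap\fr_eA$.

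\medskip
See \cite[4.5.6, 4.5.11]{Fe}, \cite[3.59, 3.61]{AFP} and \cite[4.9, 4.10]{C}. We also use the compactness and lower semicontinuity theorems for perimeter, the coarea formula, and the isoperimetric inequality $P(E)\ge n\omega_n^{1/n}|E|^{1-1/n}$ for $|E|<\infty$.

\head{3.2 Lemma.}
For $A\in\mathcal M$ the set $K_{\delta,t}(A)$ is compact. If it lies in an open set $U$, then so does $K_{\delta,t}(A')$ for all $A'$ close enough to $A$.

\begin{proof}
Outside a large closed ball $B$ we have $\theta_A(x,t)<\delta/2$. The compact set $B\setminus U$ is covered by finitely many open sets of the form
$$\{x:\theta_A(x,r)\notin[\delta-\eta,1-\delta+\eta]\},\qquad r\le t,\ \eta>0.$$
It remains to note that $|\theta_A(x,r)-\theta_{A'}(x,r)|\le|A\triangle A'|/(\omega_nr^n)$.
\end{proof}

\head{3.3 Lemma.}
Let $K\subset\R^n$ and $D\subset S^{n-1}$ be compact, and let $\Hm(p_\tau K)<\varepsilon$ for all $\tau\in D$. Then some open $U\supset K$ satisfies $\Hm(p_\tau U)<\varepsilon$ for all $\tau\in D$.

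\begin{proof}
Let $K^r$ be the closed $r$-neighbourhood of $K$. Given $\tau\in D$, choose $r$ with $\Hm(p_\tau K^{2r})<\varepsilon$. If $\tau'$ is near $\tau$, some rotation takes $\tau'$ to $\tau$ and $K^r$ into $K^{2r}$, so $\Hm(p_{\tau'}K^r)<\varepsilon$. Now use the compactness of $D$.
\end{proof}

\section{REPRESENTATION OF PERIMETER BY THE STRONG BOUNDARY}

\noindent{\bf 4.1 Notation.}
Put $\delta_0=2^{-6n-2}$. For an open set $Y$ and $x,y\in Y$, let $\rho(x,y)\in[0,\infty]$ be the infimum of the lengths of polygonal paths from $x$ to $y$ in $Y$. The intrinsic ball
$$S(x,r)=\{y\in Y:\rho(x,y)<r\}$$
is open, connected and contained in $B(x,r)$. The function $\rho(x,\cdot)$ is locally $1$-Lipschitz on the component of $Y$ containing $x$.

\head{4.2 Lemma.}
Let $G$ be a finite union of open balls, $t>0$, and $J=P(G)+|G|/t$. There are an open set $Y$ disjoint from $G$ and a set $\Gamma$ such that
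\begin{itemize}
\item[(a)] $|Y^c|\le tJ$ and $\Hm(\Gamma)\le J$;
\item[(b)] $\fr_eF\subset Y\cup\Gamma$ for every measurable $F\subset Y$;
\item[(c)] $|S(x,r)|\ge\frac12\omega_n(r/2)^n$ for $x\in Y$ and $0<r\le t/2$.
\end{itemize}

\begin{proof}
Let $W$ minimize $P(W)+|W|/t$ among measurable sets containing $G$. A minimizer exists, because intersecting with a ball that contains $G$ increases neither term. Put $\Gamma=\fr_eW$, and let $Y$ be the set of points having a neighbourhood which meets $W$ in a null set. Then $Y$ is open, $|Y\cap W|=0$ and $Y\cap G=\emptyset$.

We claim that $\ld(x,W)>0$ for $x\notin Y$. This is clear if $x\in\cl G$. Otherwise $W\setminus B(x,r)$ is a competitor for small $r$, so its perimeter is at least $P(W)$. Put $v(r)=|W\cap B(x,r)|>0$. For almost every small $r$,
$$P(W\cap B(x,r))=P(W)-P(W\setminus B(x,r))+2v'(r)\le2v'(r).$$
The isoperimetric inequality gives $v(r)\ge\omega_n(r/2)^n$, which proves the claim.

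By the claim and the density theorem, $Y^c$ differs from $W$ by a null set. Comparing $W$ with $G$ gives (a). If $F\subset Y$ and $x\in\fr_eF\setminus Y$, then $\ud(x,W)>0$ and $\ud(x,W^c)\ge\ud(x,F)>0$. This gives (b).

To prove (c), fix $x\in Y$ and put
$$m(r)=|S(x,r)|,\qquad\Sigma_r=\{y\in Y:\rho(x,y)=r\}.$$
By the coarea formula, $\int_0^R\Hm(\Sigma_r)\,dr\le m(R)$. Take $r\le t/2$ with $\Hm(\Sigma_r)<\infty$ and write $S=S(x,r)$. By (b), $\fr_eS\subset\Sigma_r\cup\Gamma$, so $P(S)<\infty$.

At $\Hm$ almost every point of $\Gamma\cap\fr_eS$, the essentially disjoint sets $W$ and $S$ both have density $\frac12$, so their union has density $1$. Hence
$$P(W\cup S)\le P(W)-\Hm(\Gamma\cap\fr_eS)+\Hm(\Sigma_r).$$
Minimality of $W$ now gives $\Hm(\Gamma\cap\fr_eS)\le\Hm(\Sigma_r)+|S|/t$, and thus
$$P(S)\le2\Hm(\Sigma_r)+|S|/t.$$
Since $|S|\le\omega_nr^n$, the isoperimetric inequality yields $|S|\le rP(S)/n$, so $|S|/t\le P(S)/(2n)$. Applying it once more, we obtain
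$$\Hm(\Sigma_r)\ge cn\,m(r)^{1-1/n},\qquad c=\tfrac12\big(1-\tfrac1{2n}\big)\omega_n^{1/n}.$$
Therefore $I(R)=cn\int_0^Rm(r)^{1-1/n}dr$ satisfies $0<I\le m$ and $I'\ge cnI^{1-1/n}$ almost everywhere on $]0,t/2]$. It follows that $m(R)\ge(cR)^n$. As $(1-\frac1{2n})^n\ge\frac12$, this proves (c).
\end{proof}

\head{4.3 Lemma.}
Let $A$ be measurable, $t>0$, and let $Y$ be a nonempty open set satisfying 4.2(c). There is a Borel set $F\subset Y$ such that
\begin{itemize}
\item[(i)] $\theta_A(y,t/4)\ge\delta_0$ on $F$, and $\theta_A(y,t/4)\le1-\delta_0$ on $Y\setminus F$;
\item[(ii)] every point of $Y\cap\fr\,F$ is within distance $t/4$ of a point of $K_{\delta_0,t}(A)\cap\cl Y$.
\end{itemize}

\begin{proof}
For $k\ge0$ put $r_k=2^{-k-4}t$, and choose a maximal subset of $Y$ whose points have mutual $\rho$-distances at least $r_k$. By 4.2(c) it has finitely many points in each bounded set. Assign each point of $Y$ to a $\rho$-nearest point $z$ of this subset, breaking ties by a fixed enumeration. We get a locally finite partition $\mathcal Q_k$ of $Y$ into Borel cells $Q_z$ with
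$$S(z,r_k/2)\subset Q_z\subset S(z,r_k),\qquad|Q_z|\ge\tfrac12\omega_n(r_k/4)^n.$$

Let $T_k$ replace a function on $Y$ by its average on each cell of $\mathcal Q_k$. There are only countably many cells in all. So along a subsequence of $m\to\infty$ the limits
$$u_k=\lim_m T_kT_{k+1}\cdots T_m\chi^A$$
exist pointwise for all $k$. They take values in $[0,1]$, and $u_k=T_ku_{k+1}$.

Let $y\in Q\in\mathcal Q_k$. Each $T_j$ is symmetric, so
$$|Q|\,(T_k\cdots T_m\chi^A)(y)=\int_{A\cap Y}T_m\cdots T_{k+1}\chi^Q.$$
The integrand is at most $1$. It vanishes outside $B(y,4r_k)$, because the cells of $\mathcal Q_j$ have diameter at most $2r_j$ and $\sum_{j\ge k}2r_j=4r_k$. The same applies to $A^c$, with $1-u_k$ in place of $u_k$. Hence
\begin{equation}\label{mass}
\begin{aligned}
u_k(y)\ge\tfrac12\ &\Longrightarrow\ |A\cap B(y,4r_k)|\ge\tfrac14\omega_n(r_k/4)^n,\\
u_k(y)\le\tfrac12\ &\Longrightarrow\ |A^c\cap B(y,4r_k)|\ge\tfrac14\omega_n(r_k/4)^n.
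\end{aligned}
\end{equation}
In particular $F=\{u_0>\frac12\}$ satisfies (i).

Let $Z_k$ be the set of points of $Y$ lying in the closures of both $\{u_k\ge\frac12\}$ and $\{u_k\le\frac12\}$. By continuity, both conclusions of \eqref{mass} hold at points of $Z_k$. We claim that each $x\in Z_k$ is within distance $2r_k$ of a point of $Z_{k+1}$.

By local finiteness, $x$ lies in the closure of a cell $Q_z\in\mathcal Q_k$ on which $u_k\ge\frac12$. Then $\rho(x,z)\le r_k$, so $Q_z\subset S(x,2r_k)$. Since $u_k=T_ku_{k+1}$, this cell contains a point where $u_{k+1}\ge\frac12$. Likewise $S(x,2r_k)$ contains a point where $u_{k+1}\le\frac12$. Being connected, it meets $Z_{k+1}$, as claimed.

Now let $x_0\in Y\cap\fr\,F\subset Z_0$, and choose $x_k\in Z_k$ with $|x_{k+1}-x_k|\le2r_k$. These points converge to some $x\in\cl Y$, and $|x-x_k|\le4r_k$. In particular $|x-x_0|\le t/4$. Each $r\in\,]0,t]$ lies in $[8r_k,16r_k]$ for some $k$, and then $B(x_k,4r_k)\subset B(x,r)$. By \eqref{mass}, both $\theta_A(x,r)$ and $\theta_{A^c}(x,r)$ are at least
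$$\frac{(r_k/4)^n}{4(16r_k)^n}=\delta_0.$$
This proves (ii).
\end{proof}

\head{4.4 Theorem.}
Let $\Omega\subset\R^n$ be open, $A\subset\R^n$ arbitrary, and $0<\delta\le2^{-6n-2}$. Then
$$P_\Omega(A)=\Hm(\Omega\cap\fr_{s,\delta}A)=\Hm(\Omega\cap\fr_sA).$$

\begin{proof}
If $A\cap\Omega$ is not measurable, then $A$ and $A^c$ both have outer density $1$ on a subset of $\Omega$ of positive Lebesgue measure \cite[3.2]{C}, and all three terms are infinite. Otherwise we replace $A$ by $A\cap\Omega$ and assume it measurable. Since
$$\fr_{s,1/2}A\subset\fr_{s,\delta_0}A\subset\fr_{s,\delta}A\subset\fr_sA\subset\fr_eA,$$
by 3.1 it suffices to show that $P_\Omega(A)<\infty$ whenever
$$M=\Hm(\Omega\cap\fr_{s,\delta_0}A)<\infty.$$

Fix an open set $\Omega'$ with compact closure in $\Omega$. For small $t>0$,
$$K=\{x\in K_{\delta_0,t}(A):\operatorname{dist}(x,\Omega')\le t\}$$
is a compact subset of $\Omega\cap\fr_{s,\delta_0}A$. Cover it by finitely many open balls with radii $s_i\le t$ and $\sum s_i^{n-1}\le C(M+1)$. Here and below $C$ depends only on $n$. Their union $G$ satisfies $P(G)+|G|/t\le C(M+1)$. Take $Y$ and $\Gamma$ from Lemma 4.2 and $F=F_t$ from Lemma 4.3.

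The set $G$ is open and disjoint from $Y$, so $K\cap\cl Y=\emptyset$. By 4.3(ii), $\fr\,F_t$ does not meet $\Omega'\cap Y$. By 4.2(b), $\Omega'\cap\fr_eF_t\subset\Gamma$, and so
$$P_{\Omega'}(F_t)\le\Hm(\Gamma)\le C(M+1).$$
By 4.3(i),
$$|\Omega'\cap(A\triangle F_t)|\le|Y^c|+|\{y\in\Omega':|\theta_A(y,t/4)-\chi^A(y)|\ge\delta_0\}|.$$
Both terms tend to $0$ with $t$, by 4.2(a) and the density theorem. Lower semicontinuity gives $P_{\Omega'}(A)\le C(M+1)$. As $\Omega'$ was arbitrary, $P_\Omega(A)\le C(M+1)$.
\end{proof}

\section{THE STRONG BOUNDARY OF A TYPICAL SET}

In 5.1--5.5 we fix $0<\delta<\frac12$ and $t>0$, and write $K(A)=K_{\delta,t}(A)$.

\head{5.1 Definition.}
A \emph{polyhedron} is a finite union of $n$-dimensional convex polytopes. A point of $\fr\,A$ is \emph{flat with normal} $\nu$ if near it $A$ coincides with a half-space whose boundary is orthogonal to the unit vector $\nu$. We identify the normals $\nu$ and $-\nu$.

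For a polyhedron $A$ we have $K(A)\subset\fr\,A$, and $\Hm$ almost all points of $\fr\,A$ are flat. Let $\sigma_A(\nu)$ be the $\Hm$ measure of the set of flat points in $K(A)$ with normal $\nu$. For finitely supported functions of the normal put $\|\sigma\|=\sum_\nu|\sigma(\nu)|$, and let $\one_\nu$ be the indicator function of $\nu$. Thus $\|\sigma_A\|=\Hm(K(A))$. An inequality between such functions holds \emph{up to} $\varepsilon$ if it holds after adding to the right side a nonnegative function of norm less than $\varepsilon$.

Let $H$ be a closed half-space with normal $\nu$ and $0\in\fr\,H$. Let $H'$ be obtained from $H$ by adding a polyhedron, or by removing one and taking the closure. Put
$$L=K_{\delta,1}(H'),\qquad a=\Hm(\fr\,H\setminus L)<\infty.$$
Suppose that $a>0$, and let $a\,b(\xi)$ be the $\Hm$ measure of the set of flat points of $H'$ in $L\setminus\fr\,H$ with normal $\xi$. If $b(\nu)=0$, we call $H'$ a \emph{pattern for $\nu$ with gain $b$}.

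\medskip
Inserting small copies of a pattern trades each unit of area with normal $\nu$ for the areas $b(\xi)$.

\head{5.2 Lemma.}
Suppose that there is a pattern for $\nu$ with gain $b$. Let $A$ be a polyhedron, $U\supset K(A)$ open, and $\varepsilon>0$. Then there is a polyhedron $A'$ with $|A\triangle A'|<\varepsilon$, $K(A')\subset U$, and
$$\sigma_{A'}\le\sigma_A+\sigma_A(\nu)(b-\one_\nu)\quad\text{up to }\varepsilon.$$

\begin{proof}
Choose $R$ so that $H\triangle H'$ lies in the interior of $B(0,R-2)$. Then $\fr\,H\setminus L\subset B(0,R-1)$, so $q=a(3R)^{1-n}\in\,]0,1[$. Put $m=\sigma_A(\nu)$. We first show that, for each $\eta>0$, there is $A'$ with $|A\triangle A'|<\eta$, $K(A')\subset U$ and
\begin{equation}\label{round}
\sigma_{A'}\le\sigma_A+qm(b-\one_\nu)\quad\text{up to }\eta.
\end{equation}

Shrink $U$ so that $\Hm((U\cap\fr\,A)\setminus K(A))<\eta/2$. The flat points of $A$ in $U$ with normal $\nu$ form a relatively open subset $Z$ of finitely many parallel hyperplanes, and $\Hm(Z)\ge m$. Use lattices of mesh $3R\lambda$ in these hyperplanes. For small $\lambda\le t$ we can select $N_\lambda$ disjoint balls $B(x_i,R\lambda)\subset U$ with $x_i\in Z$, in each of which $A$ coincides with a half-space, so that
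$$N_\lambda\lambda^{n-1}\to(3R)^{1-n}m\quad\text{as }\lambda\to0.$$
In the $i$-th ball $A$ agrees with $\phi_i(H)$, where $\phi_i(x)=x_i\pm\lambda x$ with a suitable sign. Replace it there by $\phi_i(H')$, and call the resulting polyhedron $A'$.

We have $|A\triangle A'|=O(\lambda)$, so $K(A')\subset U$ for small $\lambda$ by Lemma 3.2. Inside $B(x_i,(R-1)\lambda)$, the densities of $A'$ at radii up to $\lambda$ are those of $\phi_i(H')$, so there $K(A')\subset\phi_i(L)$. Consequently
$$K(A')\subset\Big((U\cap\fr\,A)\setminus\bigcup_i\phi_i(\fr\,H\setminus L)\Big)\cup\bigcup_i\phi_i(L\setminus\fr\,H).$$
The sets $\phi_i(\fr\,H\setminus L)$ are disjoint subsets of $Z$, each of measure $a\lambda^{n-1}$. Thus
$$\sigma_{A'}\le\sigma_A+aN_\lambda\lambda^{n-1}(b-\one_\nu)\quad\text{up to }\eta/2,$$
which gives \eqref{round} for small $\lambda$.

Apply \eqref{round} $N$ times, obtaining $A=A_0,A_1,\dots,A_N$. The numbers $m_k=\sigma_{A_k}(\nu)$ satisfy $m_{k+1}\le(1-q)m_k+\eta$. Hence
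$$m_N\le(1-q)^Nm+N\eta,\qquad q\sum_{k<N}m_k\le m+N\eta.$$
On the normals other than $\nu$ we therefore have $\sigma_{A_N}\le\sigma_A+(m+N\eta)b$ up to $N\eta$. Choose $N$ large and then $\eta$ small.
\end{proof}

\head{5.3 Lemma.}
If $\delta>\min\{\frac13,\,2\log n/\sqrt n\}$, then for every $\nu$ there is a pattern with gain $0$.

\begin{proof}
We may take $H=\{x_n\le0\}$. It suffices to find a compact set $C\subset\{x_n<0\}$ and a radius $r\le1$ with
\begin{equation}\label{kill}
\theta_{H\setminus C}(0,1)<\delta,\qquad\theta_{H\setminus C}(y,r)>1-\delta\quad\text{for all }y\in C.
\end{equation}
Indeed, these inequalities persist when $C$ is enlarged slightly to a polyhedron. For $H'=\cl(H\setminus C)$, the closed set $L$ then misses $C$ and the origin. So $L\subset\fr\,H$, $a>0$ and $b=0$.

Suppose first that $\delta>\frac13$. Choose $c$ with $1-2\delta<c<\delta$. Since $(1-c)/2<\delta$, for small $r$ the set $D=B(0,1)\cap\{x_n\le-r\}$ satisfies $\frac12-c|D|/\omega_n<\delta$. In each cube of a fine grid that is contained in $D$, take the concentric closed cube of relative volume $c$. Let $C$ be their union. As the mesh tends to $0$,
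$$\theta_{H\setminus C}(0,1)\to\tfrac12-c|D|/\omega_n.$$
For $y\in C$ we have $B(y,r)\subset H$ and, uniformly, $\theta_C(y,r)\le c+o(1)$. So \eqref{kill} holds.

Suppose now that $2\log n/\sqrt n<\delta\le\frac13$, which forces $n\ge100$. We remove almost half of a thin spherical shell. Put
$$h=\frac{4\log n}{n},\qquad r=2\sqrt h\le1,\qquad C=\{x:1-h\le|x|\le1,\ x_n\le-h\}.$$
The set $B(0,1)\cap(H\setminus C)$ lies in $B(0,1-h)\cup\{-h<x_n\le0\}$. Log-convexity of the Gamma function gives $\omega_{n-1}/\omega_n\le\sqrt{(n+1)/(2\pi)}$. Hence
$$\theta_{H\setminus C}(0,1)\le n^{-4}+h\sqrt{\frac{n+1}{2\pi}}<\frac{2\log n}{\sqrt n}.$$

Let $y\in C$. The complement of $H\setminus C$ lies in $\{x_n>0\}\cup B(0,1)$. As $y_n\le-h$, the cap $B(y,r)\cap\{x_n>0\}$ is contained in a ball of radius $(4h-h^2)^{1/2}$. So is $B(y,r)\cap B(0,1)$, because its points $x$ satisfy
\begin{align*}
|x-(1-h)y|^2&=(1-h)|x-y|^2+h|x|^2-h(1-h)|y|^2\\
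&\le4h(1-h)+h-h(1-h)^3\le4h-h^2.
\end{align*}
Therefore
$$1-\theta_{H\setminus C}(y,r)\le2(1-h/4)^{n/2}\le2e^{-nh/8}=\frac2{\sqrt n}<\delta,$$
and \eqref{kill} holds again.
\end{proof}

The next patterns exist for every $\delta$. They turn the normal at a controlled cost in area.

\head{5.4 Lemma.}
There is $M=M(n,\delta)\ge2$ such that the following holds for all orthogonal unit vectors $\nu',\nu''$ and all $\eta>0$.
\begin{itemize}
\item[(a)] There is a pattern for $\nu''$ with gain $b\le M\one_{\nu'}$ up to $\eta$.
\item[(b)] If $\nu=\nu'\cos\alpha+\nu''\sin\alpha$ with $0<\alpha<\pi/2$, there is a pattern for $\nu$ with gain $b\le\one_{\nu'}+\alpha\one_{\nu''}$ up to $\eta$.
\end{itemize}

\begin{proof}
In both cases we add to $H$ a prism $T\times[0,\Lambda]^{n-2}$. Here $T$ is a polygon in the plane spanned by $\nu',\nu''$, standing on $\fr\,H$ outside $H$, with a base of length $w$. The relative interior of the base of the prism lies in the interior of $H'$, so $a\ge w\Lambda^{n-2}$. The end faces are absent if $n=2$. Otherwise their normals are orthogonal to the plane and their area is $O(\Lambda^{n-3})$, so they contribute less than $\eta$ to $\|b\|$ for large $\Lambda$.

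For (a), let $T$ be a rectangle of height $1$, with $w\le1$ so small that $w\,\omega_{n-1}/\omega_n<\delta$. If $y$ is on the top face, then almost all of $H'\cap B(y,1)$ lies in a slab of width $w$. So $\theta_{H'}(y,1)<\delta$, and the top face misses $L$. The two side faces have normal $\nu'$ and total area $2\Lambda^{n-2}$. Take $M=2/w$.

For (b), let $T$ be a right triangle whose hypotenuse is the base, with $w=1$, and whose legs have normals $\nu'$ and $\nu''$. The legs have lengths $\cos\alpha\le1$ and $\sin\alpha\le\alpha$.
\end{proof}

\head{5.5 Lemma.}
For every $\varepsilon>0$, the polyhedra $A$ with $\Hm(p_\tau K(A))<\varepsilon$ for all $\tau\in S^{n-1}$ are dense in $\mathcal M$.

\begin{proof}
It suffices to approximate a finite union $E$ of cubes parallel to the axes. Put $s=\Hm(\fr\,E)$. Choose $N\ge4$ so large that $\alpha=\pi/N$ satisfies $\alpha Me^{\pi M}s<\varepsilon/2$. With $e_1,\dots,e_n$ the standard basis, let
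$$\nu_k=e_1\cos k\alpha+e_2\sin k\alpha,\qquad0\le k\le N.$$
We construct polyhedra $A_0,\dots,A_N$, as close to $E$ as we wish, with
\begin{equation}\label{blind}
\sigma_{A_k}\le M(1+M\alpha)^ks\,\one_{\nu_k}\quad\text{up to }\varepsilon/2.
\end{equation}

To get $A_0$, apply Lemma 5.2 with the patterns 5.4(a) to trade the normals $e_2,\dots,e_n$ in turn for $e_1=\nu_0$. To pass from $A_k$ to $A_{k+1}$, write $\nu_k=\nu_{k+1}\cos\alpha+\nu''\sin\alpha$. Apply Lemma 5.2 with the pattern 5.4(b) for $\nu_k$, and then with the pattern 5.4(a) that trades $\nu''$ for $\nu_{k+1}$. Apart from errors, the coefficient is multiplied by $1+M\alpha$.

Each map $\sigma\mapsto\sigma+\sigma(\nu)(b-\one_\nu)$ used here is linear, preserves order, and has norm at most $M+1$. There are $n-1+2N$ of them. So \eqref{blind} holds if all the tolerances are fixed small enough in advance.

If $|\tau\circ\nu_k|\le\alpha$, then \eqref{blind} gives
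$$\Hm(p_\tau K(A_k))\le\sum_\xi|\tau\circ\xi|\,\sigma_{A_k}(\xi)\le\alpha Me^{\pi M}s+\varepsilon/2<\varepsilon.$$
Once $A_k$ has been constructed, Lemma 3.3 provides an open set $U_k\supset K(A_k)$ with $\Hm(p_\tau U_k)<\varepsilon$ for all these $\tau$. We use Lemma 5.2 to keep the set $K$ of every later polyhedron inside $U_k$. Then $K(A_N)\subset\bigcap_kU_k$.

Finally, $\tau\circ\nu_N=-\tau\circ\nu_0$, and consecutive numbers $\tau\circ\nu_k$ differ by at most $\alpha$. So every $\tau$ satisfies $|\tau\circ\nu_k|\le\alpha$ for some $k$, and $A_N$ has the required property.
\end{proof}

\head{5.6 Theorem.}
A typical set $A\in\mathcal M$ has the following properties.
\begin{itemize}
\item[(i)] $P_{\Omega,\tau}(A)=P_\Omega(A)=\infty$ for every nonempty open $\Omega$ and every $\tau\in S^{n-1}$.
\item[(ii)] $\Hm(p_\tau(\fr_sA))=0$ for every $\tau\in S^{n-1}$. In particular $\mu_\tau(\fr_sA)=0$ for every $\tau$, and $\IG(\fr_sA)=0$.
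\item[(iii)] $\Hm(\fr_{s,\delta}A)=0$ whenever $\min\{\frac13,\,2\log n/\sqrt n\}<\delta\le\frac12$.
\end{itemize}

\begin{proof}
(i) Fix an open ball $\Omega$ and an integer $m$. The function $(A,\tau)\mapsto P_{\Omega,\tau}(A)$ is lower semicontinuous. So the family of sets with $P_{\Omega,\tau}(A)\le m$ for some $\tau$ is closed. It has empty interior: inside a small cube in $\Omega$, replace a given set by $k^n$ disjoint balls of radius $c/k$, with $c$ fixed. Then $P_{\Omega,\tau}\ge2\omega_{n-1}c^{n-1}k$ for all $\tau$. Let $\Omega$ run through a countable base, and note that $P_\Omega\ge P_{\Omega,\tau}$.

(ii) For integers $i\ge1$ and $j\ge3$, consider the family of sets $A$ with
$$\Hm\big(p_\tau K_{1/j,1/j}(A)\big)<1/i\quad\text{for all }\tau.$$
It is open by Lemmas 3.2 and 3.3, and dense by Lemma 5.5. A set belonging to all these families satisfies (ii), because $\fr_sA=\bigcup_jK_{1/j,1/j}(A)$.

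(iii) Let $\delta'$ be rational with $\min\{\frac13,2\log n/\sqrt n\}<\delta'<\frac12$, and let $i,j\ge1$. Consider the family of sets $A$ for which $K_{\delta',1/j}(A)$ can be covered by open balls with radii $s_l$ satisfying $\sum s_l^{n-1}<1/i$. It is open by Lemma 3.2.

Starting from a finite union of cubes parallel to the axes, apply Lemma 5.2 with the patterns of Lemma 5.3 for $e_1,\dots,e_n$ in turn. This gives arbitrarily close polyhedra with $\Hm(K_{\delta',1/j})$ arbitrarily small, so the family is dense. A set belonging to all these families has $\Hm(K_{\delta',1/j}(A))=0$ for all $\delta'$ and $j$. Now (iii) follows from 2.1.
\end{proof}

Theorems 4.4 and 5.6 give the bounds stated in the introduction.

\head{5.7 Corollary.}
For every $n\ge2$,
$$2^{-6n-2}\le\delta_n\le\min\{\tfrac13,\,2\log n/\sqrt n\}.$$
In particular $\delta_n\to0$. Both formulas in \eqref{chl} become false if $\fr_{pr}A$ is replaced by $\fr_sA$ or by any $\fr_{s,\delta}A$.

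\head{5.8 Remark.}
The directional formula fails for $\fr_sA$ even when the directional variation is finite. Let $g$ be a two-sided Brownian motion, and put
$$A=\{x_1<g(x_2)\},\qquad\Omega=\R\times\,]0,1[^{\,n-1}.$$
Then $P_{\Omega,e_1}(A)=1$ and $\fr_sA\subset\{x_1=g(x_2)\}$. Fix $y$. At the points of this graph with $x_2=y$,
$$\theta_A(x,r)\le Cr^{-1}\,|\{u\in[-r,r]:g(y+u)-g(y)>-r\}|.$$
The right side has the law of $C\,|\{v\in[-1,1]:g(v)>-\sqrt r\}|$. By the arcsine law, it is less than a given $\varepsilon>0$ with probability bounded away from $0$ as $r\to0$. By Blumenthal's zero--one law, $\ld(x,A)=0$ almost surely. Fubini's theorem gives $\mu_{e_1}(\fr_sA)=0$ almost surely.

\head{5.9 Example.}
There is a set $A$ of infinite perimeter with
$$\fr_sA\cap\fr_{pr}A=\emptyset.$$
Call $]0,1[$ an interval of generation $0$. Cut each interval $J$ of generation $g$ into pieces $I$ by the points at distance $2^{-i}|J|$, $i\ge1$, from its ends. The open interval concentric with $I$ and of length $|I|/(g+2)$ is of generation $g+1$. Colour $x\in\R^n$ black if $x_1$ lies in a finite odd number of these intervals, and white otherwise. Let $A$ be the black set. By the colour of $J$ we mean the colour above the part of $J$ outside the next generation; this part is at least half of $J$.

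Suppose that $x_1$ lies in intervals of all generations. Let $I$ be the piece of the interval of generation $g$ which contains $x_1$. The ball $B(x,|I|/4)$ lies above $I$, and has one colour except for a fraction $O(1/g)$. So $x\notin\fr_sA$.

Suppose that $x_1$ is an endpoint of an interval $J$. Near $x$, the colour opposite to that of $J$ fills the half-space outside $J$. It also has positive lower density in the other half-space, because of the next generation. So the colour of $J$ has upper density less than $\frac12$, and $x\notin\fr_{pr}A$. These points do belong to $\fr_eA$, so $A$ has infinite perimeter in $]0,1[^{\,n}$.

Near any other point the colour is constant. Thus $\fr_{pr}A$ and $\fr_sA$ each represent the perimeter of arbitrary sets by their $\Hm$ measure (\cite[4.10]{C} and Theorem 4.4), but no notion of boundary contained in both does.

\head{5.10 Some open questions.}
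Corollary 5.7 leaves a gap between exponential and polynomial decay. We expect the upper bound to be closer to the truth, but we have not proved any subexponential lower bound. Is $\delta_n=n^{-1/2+o(1)}$? The exact value of $\delta_2$, the planar counterpart of Kurka's constant, also remains to be found.

\end{document}
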